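\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\ensuremath{\mathcal{A}}}
\newcommand{\Prob}{\ensuremath{\mathsf{Pr}}}

\begin{document}

\title{A Short Proof of the Swanson--Stinson Theorem on Perfect Security
for the Generalized Russian Cards Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Swanson and Stinson on the generalized
Russian cards problem. Alice, Bob and Cathy hold $a$, $b$ and $c$ of the
$n=a+b+c$ cards in a deck, and Alice makes one public announcement, from which
Bob must recover her hand. Let $d=a-c\geq 2$. The theorem says that if Alice's
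strategy also gives Cathy no advantage in guessing any set of at most $d-1$ of
Alice's cards, then $c=1$ and every announcement is a $d$-$(n,d+1,1)$-design.
Our proof consists of one double count and one application of
inclusion--exclusion. It treats all parameters at once and uses no results from
design theory. It also applies to arbitrary strategies, whereas the earlier
proofs assume that the strategy is equitable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $a$, $b$ and $c$ be positive integers, and let $X$ be a set of $n=a+b+c$
cards. In an \emph{$(a,b,c)$-deal}, $X$ is split uniformly at random into
\emph{hands} $H_A$, $H_B$ and $H_C$ of sizes $a$, $b$ and $c$, which go to
Alice, Bob and Cathy. Alice then publishes a list of $a$-subsets of $X$, one of
which is her hand. She wants Bob, who knows $H_B$, to be able to pick out $H_A$
from the list. She also wants Cathy, who knows $H_C$, to learn nothing about
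whether any given small set of cards lies in $H_A$.

This is the generalized Russian cards problem. Albert et al.~\cite{AAADH05}
studied it by means of block designs, and Atkinson, van Ditmarsch and
Roehling~\cite{ADR09} added the requirement that no card be favored in Cathy's
view. Swanson and Stinson~\cite{SS12} gave the probabilistic definitions used
here. Their main theorem concerns equitable strategies that are informative for
Bob and perfectly $(d-1)$-secure against Cathy, where $d=a-c\geq 2$ and
$b\geq d-1$. It says that such a strategy must have $c=1$, and that its
announcements must be $d$-$(n,d+1,1)$-designs
\cite[Theorems~4.8 and~4.10]{SS12}. The same authors later gave a simpler
proof~\cite{SS14} (see also~\cite{S13}), which is the simplest earlier proof
that we know. We return to both proofs in Section~\ref{sec:related}.

Our approach is to look only at the effect of exchanging one card for another.
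Security says that a certain difference of two counts vanishes on all sets of
$c$ cards. A double count shows that it vanishes on smaller sets as well.
Inclusion--exclusion then shows that every set of $a-1$ cards lies in an
announced hand, and the theorem follows immediately.

\subsection{Overview of Contributions}

\begin{itemize}
\item We prove the theorem of Swanson and Stinson directly from the definitions
(Theorem~\ref{thm:main}). The only step requiring any computation beyond
unwinding a definition is Lemma~\ref{lem:key}.
\item We assume neither that the strategy is equitable nor that $b\geq d-1$.
The second hypothesis was already made unnecessary by~\cite{SS14}. To our
knowledge, the removal of the first is new.
\item Lemma~\ref{lem:key} also gives a short proof of the necessity part of the
main result of~\cite{SS14}, which relates perfect $\delta$-security to
$(c+\delta)$-designs.
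\end{itemize}

\subsection{Preliminary Notation and Examples}

We use the model of~\cite{SS12}, and write $\binom{X}{t}$ for the family of
$t$-subsets of $X$. A \emph{strategy} for Alice is a public list of nonempty
families $\A_1,\dots,\A_m\subseteq\binom{X}{a}$, called \emph{announcements},
together with a public probability distribution $p_H$ on $\{1,\dots,m\}$ for
each $H\in\binom{X}{a}$. We require that $p_H(i)>0$ exactly when $H\in\A_i$.
When Alice holds $H$, she broadcasts $i$ with probability $p_H(i)$. The
strategy is \emph{equitable} if all hands lie in the same number of
announcements and each $p_H$ is uniform on its support. For $Z\subseteq X$, put
\[
\mathcal{P}(Z,i)=\{H\in\A_i : H\cap Z=\emptyset\}.
\]
A \emph{$t$-$(n,a,\lambda)$-design} on $X$ is a family of $a$-subsets of $X$
such that each $t$-subset of $X$ lies in exactly $\lambda$ of them, where
$\lambda\geq 1$.

\begin{example}
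There are thirty $2$-$(7,3,1)$-designs on a given set of seven cards, and each
triple lies in six of them. If Alice chooses uniformly among the six that
contain her hand, she has an equitable strategy for a $(3,3,1)$-deal. By
Theorem~\ref{thm:converse}, this well-known strategy satisfies the hypotheses
of the main theorem with $d=2$.
\end{example}

\subsection{Organization of the Paper}

Section~\ref{sec:strategies} treats informativeness and security separately,
and Section~\ref{sec:both} combines them to prove the main theorem and its
converse. Section~\ref{sec:related} compares the proof with earlier ones, and
Section~\ref{sec:conclusion} closes with a question.

\section{Informative and Secure Strategies}
\label{sec:strategies}

\subsection{Strategies that are Informative for Bob}

\begin{definition}
A strategy is \emph{informative for Bob} if $|\mathcal{P}(H_B,i)|\leq 1$ for
every $i$ and every $H_B\in\binom{X}{b}$.
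\end{definition}

We need one observation, which is due to Albert et al.~\cite{AAADH05}.

\begin{lemma}
\label{lem:inform}
If a strategy is informative for Bob, then two distinct hands in the same
announcement share at most $a-c-1$ cards.
\end{lemma}

\begin{proof}
Otherwise their union has at most $a+c=n-b$ cards, so some
$H_B\in\binom{X}{b}$ is disjoint from both.
\end{proof}

\subsection{Strategies that are Secure against Cathy}

\begin{definition}
Let $1\leq\delta\leq a$. A strategy is \emph{perfectly $\delta$-secure against
Cathy} if
\[
\Prob[D\subseteq H_A \mid i,H_C]=\binom{a}{|D|}\Big/\binom{a+b}{|D|}
\]
for every $i$, every $H_C\in\binom{X}{c}$ with
$\mathcal{P}(H_C,i)\neq\emptyset$, and every $D\subseteq X\setminus H_C$ with
$1\leq|D|\leq\delta$.
\end{definition}

Fix an announcement $\A_i$, and call $p_H(i)$ the \emph{weight} of the hand
$H\in\A_i$. Let $w(D,Z)$ be the total weight of the hands in $\A_i$ that
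contain $D$ and are disjoint from $Z$, and write $w(D)=w(D,\emptyset)$. Thus
$w(D)>0$ if and only if $D$ lies in a hand of $\A_i$.

All deals are equally likely, so Bayes' rule gives
\begin{equation}
\label{eq:bayes}
\Prob[D\subseteq H_A\mid i,H_C]=\frac{w(D,H_C)}{w(\emptyset,H_C)}
\end{equation}
whenever $\mathcal{P}(H_C,i)\neq\emptyset$. Hence perfect $\delta$-security
implies that
\begin{equation}
\label{eq:secure}
w(D,Z)=w(D',Z)
\qquad\text{for all } Z\in\binom{X}{c}
\text{ and all } D,D'\in\binom{X\setminus Z}{\delta}.
\end{equation}
We do not need to know whether Cathy can actually hold $Z$: if
$\mathcal{P}(Z,i)=\emptyset$, then both sides of~\eqref{eq:secure} are zero.

\begin{lemma}
\label{lem:key}
If a strategy is perfectly $\delta$-secure against Cathy, then, for each fixed
announcement, $w(T)$ has the same value for all $T\in\binom{X}{c+\delta}$.
\end{lemma}

\begin{proof}
We can pass between any two $(c+\delta)$-sets by exchanging one card at a time.
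It is therefore enough to compare $T=S\cup C\cup\{x\}$ with
$T'=S\cup C\cup\{y\}$, where $S$, $C$, $\{x\}$, $\{y\}$ are pairwise disjoint,
$|S|=\delta-1$ and $|C|=c$. Let $Y=X\setminus(S\cup\{x,y\})$, and for
$Z\subseteq Y$ put
\[
\Delta(Z)=w(S\cup\{x\},Z)-w(S\cup\{y\},Z).
\]
By~\eqref{eq:secure}, $\Delta$ vanishes on the $c$-subsets of $Y$.

Now let $Z\subseteq Y$ have size $j\leq c$. A hand contributes to $\Delta$ only
if it contains $S$ and exactly one of $x$ and $y$. Such a hand omits exactly
$b+c-1$ cards of $Y$. So among the $c$-sets $Z'$ with
$Z\subseteq Z'\subseteq Y$, it is disjoint from $\binom{b+c-1-j}{c-j}$ if it is
disjoint from $Z$, and from none otherwise. Therefore
\begin{equation}
\label{eq:count}
\binom{b+c-1-j}{c-j}\,\Delta(Z)
=\sum_{\substack{Z\subseteq Z'\subseteq Y\\ |Z'|=c}}\Delta(Z')=0.
\end{equation}
The binomial coefficient is positive because $b\geq 1$, so $\Delta(Z)=0$.

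A hand contains $C$ exactly when it omits no card of $C$, so
inclusion--exclusion gives
\begin{equation}
\label{eq:ie}
w(T)-w(T')=\sum_{Z\subseteq C}(-1)^{|Z|}\Delta(Z)=0,
\end{equation}
as required.
\end{proof}

\section{Simultaneously Informative and Secure Strategies}
\label{sec:both}

We can now prove the main theorem. It contains Theorems~4.8 and~4.10
of~\cite{SS12}, and hence also Theorems~3.8 and~3.11 of that paper, which are
the case $d=2$.

\begin{theorem}
\label{thm:main}
Let $d=a-c\geq 2$. If a strategy for an $(a,b,c)$-deal is informative for Bob
and perfectly $(d-1)$-secure against Cathy, then $c=1$ and $a=d+1$. Moreover,
each announcement is a $d$-$(n,d+1,1)$-design whose hands all have the same
weight.
\end{theorem}

\begin{proof}
Fix an announcement $\A_i$ and a hand $H\in\A_i$. Since $c+(d-1)=a-1$,
Lemma~\ref{lem:key} shows that $w$ is constant on the $(a-1)$-subsets of $X$.
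It is positive on those contained in $H$, so every $(a-1)$-subset of $X$ lies
in a hand of $\A_i$.

Take $a-2$ cards of $H$ and one card outside $H$. A hand $H'\in\A_i$ containing
these cards is different from $H$, so Lemma~\ref{lem:inform} gives
\[
a-2\leq|H\cap H'|\leq a-c-1.
\]
Hence $c=1$ and $d=a-1$. Each $d$-set $T$ thus lies in a hand of $\A_i$. This
hand is unique by Lemma~\ref{lem:inform}, and so its weight is the constant
$w(T)$.
\end{proof}

For completeness, we check that these necessary conditions are also
sufficient. For equitable strategies this follows from Theorem~2.1 and
Lemma~4.2 of~\cite{SS12}, and the argument is essentially the same in general.

\begin{theorem}
\label{thm:converse}
Let $c=1$ and $a=d+1\geq 3$. If each announcement of a strategy is a
$d$-$(n,d+1,1)$-design whose hands all have the same weight, then the strategy
is informative for Bob and perfectly $(d-1)$-secure against Cathy.
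\end{theorem}

\begin{proof}
Fix an announcement $\A_i$, and let $p$ be the common weight of its hands. Two
distinct hands of $\A_i$ disjoint from $H_B$ would lie in a set of $a+1$ cards
and would therefore share $d$ cards, which is impossible. So the strategy is
informative.

For $j\leq d$, counting the $d$-sets that contain a given $j$-set shows that
this $j$-set lies in exactly
$\lambda_j=\binom{n-j}{d-j}\big/\binom{a-j}{d-j}$ hands of $\A_i$. Suppose that
Cathy holds the card $z$, and let $D\subseteq X\setminus\{z\}$ have size $j$,
where $1\leq j\leq d-1$. Then $w(D,\{z\})=p(\lambda_j-\lambda_{j+1})$.
By~\eqref{eq:bayes}, the probability $\Prob[D\subseteq H_A\mid i,H_C]$ is the
same for all $\binom{a+b}{j}$ choices of $D$. These probabilities sum to
$\binom{a}{j}$, so each has the required value.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} would fail if $b=0$ were allowed. Cathy would then know
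Alice's hand from the start, and simply announcing that hand would be
informative and perfectly secure for every $c$. Nor can the security level
$d-1$ be lowered to $d-2$: an inversive plane of order $4$ gives an informative
and perfectly $1$-secure strategy for a $(5,10,2)$-deal~\cite{SS14}.
\end{remark}

\section{Discussion and Comparison with Related Work}
\label{sec:related}

The original proof of Swanson and Stinson~\cite{SS12} applies the security
condition to specially chosen hands for Cathy. Much of its length goes into
showing that Cathy can really hold these hands (Lemmas~4.5--4.7 there), and
this is where the hypothesis $b\geq d-1$ enters. Counting in block
neighborhoods then gives $c=1$, and a second argument about neighborhoods
(Lemma~4.9 and Theorem~4.10) gives the design property. In our proof the
question of which hands Cathy can hold never arises,
because~\eqref{eq:secure} is true for every $c$-set, and both conclusions come
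from the same lemma.

The closest earlier work is their second paper~\cite{SS14}. It shows that
equitable, perfectly $\delta$-secure strategies correspond to collections of
$(c+\delta)$-designs (Theorem~6.13 there), and that an informative announcement
cannot be a $t$-design with $t>a-c$ (Lemma~5.4). The plan of first extracting a
design from security alone, and only then using informativeness, is theirs. So
is the statement of Lemma~\ref{lem:key} for equitable strategies: all weights
are then equal, and for $c+\delta\leq a$ the lemma says that each announcement
is a $(c+\delta)$-design.

The simplification lies in the proof of that statement. The argument
in~\cite{SS14} first shows that no card lies in every hand (Lemma~6.5), and
settles the case $c=\delta=1$ by a separate calculation (Theorem~6.7). It
reaches the general case through auxiliary strategies obtained by removing a
card, whose security must be verified in turn. The two
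identities~\eqref{eq:count} and~\eqref{eq:ie} replace all of these steps. They
concern a single announcement on the original deck, they need no base case, and
they do not involve the parameters of any design. Since they are linear in the
weights, they hold whether or not the strategy is equitable.

The tools themselves are classical. Double counting followed by
inclusion--exclusion is the textbook way to show that the complement of a
$t$-design is a $t$-design; see, for example,~\cite[Chapter~9]{St04}. We apply
it to a difference of two weighted families, as is usual in the theory of
trades and null designs (compare Graver and Jurkat~\cite{GJ73}). The device of
comparing two sets that differ in one card already appears in the proof of
Theorem~4.8 of~\cite{SS12}.

Later work on the problem has taken other directions. Landerreche and
Fern\'andez-Duque~\cite{LF15} relax perfect security to an approximate notion,
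and Rajsbaum~\cite{R20} studies the problem from the viewpoint of distributed
computing.

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have given a short proof that informative, perfectly $(a-c-1)$-secure
strategies have $c=1$ and consist of $(a-1)$-$(n,a,1)$-designs. Equitability is
not needed, since at this level of security the hands of each announcement are
forced to have equal weight.

At lower levels of security, Lemma~\ref{lem:key} still applies, but it yields
only a weighted design. We do not know whether unequal weights can help there.
Is there a deal that, for some $\delta$, admits an informative and perfectly
$\delta$-secure strategy but no equitable one?

\end{document}
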